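\documentclass[a4paper,12pt,leqno]{article}
\usepackage{amsmath,amssymb,longtable}

\title{Reid's fantasy for weak Fano 3-folds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Rem}[Thm]{Remark}

\newcommand{\proof}{Proof. \quad}
\newcommand{\qed}{\hfill $\Box$\par\medskip}
\newcommand{\PP}{{\bf P}}
\newcommand{\CC}{{\bf C}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\Pic}{\mathop{\rm Pic}\nolimits}
\newcommand{\Proj}{\mathop{\rm Proj}\nolimits}

\begin{document}
\maketitle

\begin{abstract}
We determine which weak Fano $3$-folds are connected to a Fano $3$-fold of Picard number one by crepant contractions and deformations. The degree and the index are the only obstructions, except for the product of $\PP^1$ and a del Pezzo surface of degree one. With the same exception, any two smooth Fano $3$-folds of the same index and the same degree $d\neq 44,46,54$ are connected.
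\end{abstract}

\section{Introduction}

\hspace{5mm} The anti-canonical model of a {\em weak Fano} $3$-fold $X$, that is, of a smooth projective $3$-fold with $-K_X$ nef and big, is a Fano $3$-fold with Gorenstein canonical singularities. We call two weak Fano $3$-folds {\em connected} if their anti-canonical models are joined by a chain of flat families of such $3$-folds. Reid \cite{reid2} speculated that all Calabi--Yau $3$-folds are related by crepant contractions and deformations. The analogous question for weak Fano $3$-folds led Minagawa \cite{minagawa} to the weakened Fano $3$-folds, which become Fano after one small deformation, and Sato \cite{sato} classified the toric ones. Here we treat the question itself.

Connected $3$-folds have the same degree $d=(-K_X)^3$ and the same index, the index being measured on an anti-canonical K3 surface (see Section \ref{prep}). We prove two converses. $(1)$ Every weak Fano $3$-fold with the degree and the index of a Fano $3$-fold of Picard number one is connected to it, unless its anti-canonical model is the product of $\PP^1$ and a del Pezzo surface of degree one. These products are connected to nothing else (see Theorem \ref{main}). In particular, the weak Fano $3$-folds with $d\leq 18$ or $d=22$ form exactly $14$ classes. $(2)$ With the same exception, smooth Fano $3$-folds of equal degree and index are connected if $d\neq 44,46,54$ (see Theorem \ref{fano}). These three degrees remain open, and so does the case of general weak Fano $3$-folds of the remaining degrees and indices.

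Terminal degenerations never join two families of Fano $3$-folds (Namikawa \cite{namikawa}), but the cone over the sextic del Pezzo surface does (see Jahnke--Radloff \cite{jr2}). Christophersen--Ilten \cite{ci} found further intersections of components of the Hilbert scheme in degrees at most $12$. Our method is to fix a K3 surface and to connect the $3$-folds containing it. For smooth K3 surfaces of genus at least $11$ and Clifford index at least $3$, this follows from the universal extension of Ciliberto--Dedieu--Sernesi \cite{cds}, which rests on Wahl \cite{wahl} and Arbarello--Bruno--Sernesi \cite{abs}. We need all genera, all Clifford indices and Du Val singularities (see Theorem \ref{common}). Anti-canonical K3 surfaces are also used by Kaloghiros--Liu--Petracci--Zhao \cite{klpz} to study degenerations in genus $12$.

In Section \ref{prep}, we show that a $3$-fold follows every degeneration of its K3 surface. Section \ref{quad} deals with K3 surfaces cut out by quadrics, and Section \ref{scroll} with those lying on scrolls. The main result is obtained in Section \ref{class}, and Section \ref{smooth} is devoted to smooth Fano $3$-folds.

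\section{Elephants and extensions}\label{prep}

\hspace{5mm} This section fixes the terminology and constructs limits. The ground field is $\CC$.

\begin{Def}
{\rm
A {\em canonical Fano} $3$-fold is a projective $3$-fold $Y$ with Gorenstein canonical singularities and $-K_Y$ ample. Its {\em genus} $g$ is given by $d=(-K_Y)^3=2g-2$. Being {\em connected} is the equivalence relation generated by being fibers of a flat family of canonical Fano $3$-folds over a connected base.
}
\end{Def}

A {\em polarized K3 surface} $(S,H)$ is a K3 surface with Du Val singularities and an ample line bundle. Classes of divisors are taken on the minimal resolution $\widetilde S$. An {\em elephant} of $Y$ is a member $S\in|-K_Y|$ with Du Val singularities, polarized by $H=-K_Y|_S$. The general member is an elephant (Reid \cite{reid1}). The {\em index} $r$ of $Y$ is the divisibility of $H$ in $H^2(\widetilde S,{\bf Z})$. By simultaneous resolution, it does not depend on $S$ and is constant in families. We have $r^2\mid g-1$, and for smooth $Y$ it is the usual index by the Lefschetz theorem. The index of a weak Fano $3$-fold means that of its anti-canonical model.

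Put $A=\bigoplus H^0(S,nH)$. An {\em extension} of $S$ is a graded algebra $R$ with a non-zero-divisor $w$ of degree one and an isomorphism $R/(w)\cong A$. We use the same word for $Y=\Proj R$. The extension $A[w]$ is called {\em trivial}. A canonical Fano $3$-fold is a non-trivial extension of each of its elephants.

Conversely, every non-trivial extension $Y$ is a canonical Fano $3$-fold. Indeed, $Y$ is normal and Gorenstein, $-K_Y\sim S$ is ample, and $Y$ is canonical near $S$ by inversion of adjunction. So its non-canonical locus is finite. By Ishii \cite{ishii}, if this locus is not empty then $Y$ is a projective cone. Since $S$ misses the vertex, the extension is then trivial.

\begin{Rem}\label{deform}
{\rm
A nef line bundle on a canonical Fano $3$-fold has no higher cohomology, so it extends with all its sections to nearby fibers. Hence a morphism onto $\PP^1$ extends to nearby fibers, and so does a decomposition $\PP^1\times Z$.
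}
\end{Rem}

The next proposition is a relative form of Pinkham's theory of deformations of negative weight \cite{pinkham}.

\begin{Prop}\label{limit}
Let $\mathcal S$ be a family of polarized K3 surfaces over the local ring $O$ of a smooth curve. After a finite base change, a non-trivial extension of the generic fiber has a unique flat limit which is a non-trivial extension of the special fiber.
\end{Prop}

\proof
The ring $A$ of a polarized K3 surface has no non-zero derivation $\theta$ of degree $-k<0$. For, since $S$ has no vector fields, $a\theta$ is a multiple of the Euler derivation for each $a\in A_k$, and $\dim A_k\geq2$ gives some $a\ne0$ with $a\theta=0$.

Write the ring of $\mathcal S$ as $A=O[x_j]/(f_i)$, and identify it with a graded $O$-complement of $(f_i)$. An extension has equations $f_i+\sum_{k\geq1}w^kf_{i,k}$ with $(f_{i,k})_i\in N_k:=\bigoplus_iA_{\deg f_i-k}$. A substitution $x_j\mapsto x_j+w^k\xi_j$ fixes the terms of order less than $k$ and changes $(f_{i,k})_i$ by $J_k\xi$, where $J_k:\bigoplus_jA_{\deg x_j-k}\to N_k$ is the Jacobian matrix. By the first paragraph $J_k$ is injective on both fibers, so its image has a complement $N_k'$. Therefore every extension, over $O$ or over a fiber, has a normal form with $(f_{i,k})_i\in N'_k$ for all $k$. The normal form is unique up to rescaling $w$, and it is zero exactly for the trivial extension.

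Take the normal form over the generic point. After a base change we can rescale $w$, uniquely up to a unit, so that all $f_{i,k}$ are defined over $O$ and not all of them vanish on the special fiber. The resulting algebra $R$ satisfies $R/(w)=A$. So the Hilbert function of its special fiber is at most that of the generic fiber. Hence $R$ is flat and $w$ is a non-zero-divisor on the special fiber.
\qed

For a smooth Fano $3$-fold $X$, let $\Lambda_X$ be $\Pic X$ with the form $-K_X\cdot D\cdot D'$ and the class $H=-K_X$. Beauville \cite{beauville} proved that the smooth K3 surfaces with a primitive embedding of $\Lambda_X$, such that $H$ is ample, form an irreducible family, whose general member is an elephant of a deformation of $X$. Together with Proposition \ref{limit}, this gives the following.

\begin{Cor}\label{beau}
If $\Pic\widetilde S$ contains $\Lambda_X$ as a primitive sublattice, compatibly with $H$, then $S$ is an elephant of a canonical Fano $3$-fold which is a limit of deformations of $X$.
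\end{Cor}

\section{Intersections of quadrics}\label{quad}

\hspace{5mm} When $|H|$ is free, we denote by $C\in|H|$ a general curve and by $c$ its Clifford index. In this section we assume $g\geq6$ and $c\geq2$. The canonical ring of $C$ is then Koszul \cite{pp}, and hence so is $A$. In particular $A=P/I$, where $P$ is the coordinate ring of $\PP^g$ and $I$ is generated by quadrics. Let $T^i_k$ be the part of degree $k$ of the cotangent cohomology of $A$, and put $t^i_k=\dim T^i_k$.

\begin{Lem}\label{gull}
$T^2_k=0$ for $k\leq-3$.
\end{Lem}

\proof
We use Gulliksen's argument \cite{gl}. The module $T^2$ is a quotient of ${\rm Hom}(H_1,A)$, where $H_1$ is the first Koszul homology of the quadrics. Since $A$ is Koszul, $H_1$ is generated in degree $3$. So a non-zero homomorphism of degree at most $-3$ sends a minimal generator to $1$. Let $P[X]$ be the minimal differential graded model of $A$, and let $\xi$ be the variable of homological degree $2$ killing this generator. The homomorphism lifts to a $P$-linear derivation $\theta$ of $P[X]$ which commutes with the differential and satisfies $\theta(\xi)=1$. In $P[X]\otimes_P\CC$, the element $\xi^n$ is a cycle, and it is not a boundary because $\theta^n(\xi^n)=n!$. Thus ${\rm Tor}^P_{2n}(A,\CC)\neq0$ for all $n$, which is absurd.
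\qed

Let $K\subset\bigwedge^2H^0(H)$ be the kernel of the Gaussian map $x\wedge y\mapsto x\,dy-y\,dx$ on $\widetilde S$.

\begin{Lem}\label{rr}
We have $t^1_{-1}\geq22-2g$ and $t^2_{-2}-t^1_{-2}\leq\dim K-(g-7)(g-8)/2$.
\end{Lem}

\proof
The surface $S\subset\PP^g$ is a local complete intersection. Let $N$ be its normal bundle. Since $A$ is normal, we have $T^1_{-1}=H^0(N(-1))/\CC^{g+1}$, $T^1_{-2}=H^0(N(-2))$ and $T^2_{-2}\subset H^1(N(-2))$. Riemann--Roch on a smoothing of $S$ gives
$$\chi(N(-1))=(g+1)+(22-2g),\qquad \chi(N(-2))=\dim I_2+(g-7)(g-8)/2.$$
The dual of $H^2(N(-k))$ is $H^0(N^*(k))\subset H^0(\Omega_{\PP^g}(k)|_S)$. This is zero for $k=1$, and is contained in $I_2\oplus K$ for $k=2$.
\qed

We estimate $K$ on the Hilbert square $\widetilde S^{[2]}$. Its use for Gaussian maps is due to R\'{\i}os Ortiz \cite{rios}. Recall that $\Pic\widetilde S^{[2]}=\Pic\widetilde S\oplus{\bf Z}\delta$, with the form $q(D-j\delta)=D^2-2j^2$. For $j\ge0$, the sections of $D-j\delta$ are the sections of $D\boxtimes D$ of parity $(-1)^j$ vanishing to order $j$ on the diagonal. So $K=H^0(H-3\delta)$.

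Let $M\neq0$ be a class whose linear system is non-empty and has no fixed divisor. Then $M$ pairs non-negatively with effective divisors. If $q(M)>0$, then $M$ is nef and big on a birational hyperk\"ahler model \cite{ht}. If $q(M)=0$, then $M$ defines a rational Lagrangian fibration over $\PP^2$ \cite[Corollary 1.1]{matsushita}. Therefore
\begin{equation}\label{hk}
h^0(M)=\binom{q(M)/2+3}{2}\ \mbox{ if }q(M)>0,\qquad h^0(M)\leq\binom{k+2}{2}\ \mbox{ if }q(M)=0,
\end{equation}
where $k$ is the divisibility of $M$ in $\Pic\widetilde S^{[2]}$.

\begin{Lem}\label{gauss}
If $g\geq10$ and $c\geq3$, then $\dim K\leq(g-7)(g-8)/2$. If $g\leq9$, then $\dim K\leq3$, unless $g=9$ and either $H=2D$, or there is a class $D$ with $D^2=2$ and $H\cdot D=6$.
\end{Lem}

\proof
We use $c$ only as a lower bound, so we put $c=3$ in the first case and $c=2$ in the second. We may assume $\dim K\geq2$. Let $M=D-j\delta$ be the moving part of $|H-3\delta|$. Then $j\geq0$, $D$ is nef and non-zero, $D^2\geq2j^2$, and both $(H-D)-(3-j)\delta$ and $H-D$ are effective. Every pencil on $\widetilde S$ has degree at least $c+2$. If $h^0(H-D)\geq2$, then restriction to $C$ gives
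\begin{equation}\label{cliff}
h^0(D)+h^0(H-D)\leq g+1-c,\qquad H\cdot D\geq c+2h^0(D)-2.
\end{equation}

Let $j=0$. The Gaussian map of $H-D$ kills a skew form, necessarily of rank at least $4$. If the rank is at least $6$, then $h^0(H-D)\geq6$. If it is $4$, the corresponding image in $\PP^3$ is non-degenerate and tangent to a contact distribution. So it is a curve of degree at least $3$, and $H\cdot(H-D)\geq3(c+2)$. In both cases $h^0(D)\leq g-5-c$.

Let $j=1$. The sections of $H-D$ satisfy a quadratic relation. If its rank is at least $5$, then $h^0(D)\leq g-4-c$. Otherwise $H-D$ contains the sum of two pencils, so $H\cdot D\leq2g-6-2c$ and $h^0(D)\leq g-2-3c/2$.

Let $j=2$. Then $h^0(H-D)\geq2$, so $h^0(D)\leq g-1-c$ and $H\cdot D\leq2g-4-c$. For $j\geq3$ we use only $D^2\leq H\cdot D\leq2g-2$.

Suppose $c=3$ and $g\geq10$. If $j=0$, then $H^0(M)=S^2H^0(D)$, and we are done. If $j\geq1$, the above bounds and $D^2\leq2h^0(D)-4$ give $q(M)\leq2g-20$. By (\ref{hk}), it remains to show $k\leq g-9$ when $q(M)=0$ and $k\geq2$. Write $D=kD_0$. Then $D_0^2\geq2$, and (\ref{cliff}) for $D_0$ gives $7k\leq H\cdot D\leq2g-2$. This suffices for $g\geq11$. For $g=10$ it forces $k=j=2$, which contradicts $H\cdot D\leq13$.

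Suppose $c=2$ and $g\leq9$. Then $j\leq2$. If $j=0$, then $h^0(D)\leq2$. If $j=1$, then either $M$ is primitive and isotropic, or $g=9$, $D^2=4$ and $H\cdot D\leq8$. In the latter case $H=2D$ by the Hodge index theorem. If $j=2$, then $g=9$ and $D^2=8$. So $M$ is isotropic, and it is primitive unless $D=2D_0$ with $D_0^2=2$ and $H\cdot D_0=6$.
\qed

\begin{Prop}\label{general}
Suppose $g\leq9$, or $c\geq3$, or $(g,r)=(10,3)$. Then all non-trivial extensions of $S$ are connected.
\end{Prop}

\proof
The non-trivial extensions are parametrized by the non-zero points of the negatively graded part of the versal base of $A$ \cite{pinkham}. We have $T^1_k=0$ for $k\leq-3$. So by Lemma \ref{gull}, this part is $Q\times T^1_{-2}$, where $Q\subset T^1_{-1}$ is defined by $t^2_{-2}$ quadratic forms. The complement of the origin is connected if $t^1_{-2}>0$ or $t^2_{-2}=0$. By the connectedness theorem for intersections of hypersurfaces, it is also connected if $t^1_{-1}-t^2_{-2}\geq2$.

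By Lemmas \ref{rr} and \ref{gauss}, one of these conditions holds, except possibly for $(g,r)=(10,3)$ and the two special cases with $g=9$. In these three cases, deform $S$ generically while keeping the special class. For $g=9$ and $D^2=2$, the lattice $\langle H,D\rangle$ is primitive, because its even overlattice contains an isotropic class of degree $2$. We get a quartic with $H=\OO(2)$, or a double cover of $\PP^2$ or $F_1$ polarized by the pull-back of the anti-canonical class. Its ring is the quotient of a domain by one quadric, so $H^0(N(-2))\neq0$. By semicontinuity, $t^1_{-2}>0$ for $S$.
\qed

\section{Scrolls}\label{scroll}

\hspace{5mm} We turn to the K3 surfaces with an elliptic pencil of small degree. Deformations of the cones over their curve sections were studied by Stevens \cite{stevens}. We say that $S$, with $|H|$ free, is of {\em type} $2$ if $C$ is hyperelliptic and $g\geq4$, of {\em type} $3$ if $C$ is trigonal and $g\geq5$, and of {\em type} $4$ if $c=2$, $g\geq10$ and $(g,r)\neq(10,3)$.

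Let $a\in\{2,3,4\}$, and let $V=\bigoplus_{i=1}^{a+1}\OO(d_i)$ be a bundle on $\PP^1$ of degree $g+1-a$ with $d_1\geq\cdots\geq d_{a+1}\geq0$. We also write $V=(d_1,\ldots,d_{a+1})$. On $\PP(V)$ we have the tautological class $H$, the fiber $F$ and coordinates $(s,t;x_1,\ldots,x_{a+1})$. According as $a=2$, $3$ or $4$, put
$$\EE=\OO(4H-(2g-6)F),\quad\OO(3H-(g-4)F)\quad\mbox{or}\quad\OO(2H-b_1F)\oplus\OO(2H-b_2F),$$
where $b_1\geq b_2\geq0$ and $b_1+b_2=g-5$. For $f\in H^0(\EE)$, let $\widehat Y$ be the double cover branched along $f=0$ if $a=2$, and the zero scheme of $f$ otherwise. Put $R(V,f)=\bigoplus H^0(\widehat Y,nH)$. The map from $\PP(V)$ onto the scroll $W\subset\PP^{g+1}$ has fibers of dimension at most one.

\begin{Prop}\label{present}
Let $S$ be of type $a$, and let $Y$ be a non-trivial extension which is not a sextic in $\PP(1,1,1,2,3)$. Then $Y=\Proj R(V,f)$ for some $(V,f)$, and $w$ defines an exact sequence of bundles
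\begin{equation}\label{seq}
0\to\OO\to V\to V_S\to0.
\end{equation}
The bundle $V_S$ and the restriction $f_S$ of $f$ to $\PP(V_S)$ depend only on $S$, up to isomorphism. The surface $\widehat S=\widehat Y\cap\{w=0\}$ is integral and birational to $S$.
\end{Prop}

\proof
For $a=2,3$, the presentation is given in \cite[Theorems 1.5 and 1.6]{pcs}. Here $W$ is the anti-canonical image of $Y$, or the intersection of the quadrics containing $Y$. Its hyperplane section is the corresponding irreducible scroll of $S$, whose ruling is unique because its degree is at least $3$.

Let $a=4$. Take a very general elephant $S'$, and put $C=S\cap S'$. By Green--Lazarsfeld \cite{greenlaz} and Knutsen \cite[Lemma 8.3]{knutsen}, each of the two surfaces has a smooth curve $D$ with $0\le D^2\leq4$ and $H\cdot D=D^2+4$. By the Hodge index theorem, $D^2=0$ and the pencil $|F|=|D|$ is unique. The Noether--Lefschetz theorem of Ravindra--Srinivas \cite{rs} gives ${\rm Cl}(Y)\cong{\rm Cl}(S')$, because $-K_Y$ is very ample and $K_Y+S'\sim0$. So $F$ extends to a Weil divisor $\Phi$ on $Y$.

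We lift the pencil as in Mukai \cite{mukai}. Since $S'$ is cut out by quadrics, the hyperplanes through a general quartic curve of $|F|$ cut out this curve. Hence $nH-F$ is nef and big on $S'$ for $n\geq1$, and $H^1(S',F-nH)=0$. Descending induction on $n$ gives $H^1(Y,\Phi-H)=0$. Thus $\Phi$ moves in a pencil without base points on $C$. Its general member is a quartic surface spanning a $\PP^4$.

These spans define a quotient bundle $V$ of $H^0(Y,H)\otimes\OO_{\PP^1}$ of rank $5$ with $h^0(V)=g+2$. So $\deg V=g-3$. It surjects onto the bundle $V_C$ defined by the $g^1_4$ on $C$, which has rank $3$ and the same degree. The kernel is therefore $\OO^2$, spanned by the equations of $S$ and $S'$. This gives (\ref{seq}), and $V_S$ is the bundle defined by the pencil of $S$.

By Schreyer \cite{schreyer}, $C\subset\PP(V_C)$ is a complete intersection of divisors of classes $2H-b_iF$ with $b_1+b_2=g-5$. We have $b_i\geq0$, as $C$ is cut out by quadrics. The bundle of quadrics containing the members of $|\Phi|$ has rank at most $2$. It surjects onto $\OO(b_1)\oplus\OO(b_2)$, because all quadrics through $C$ lift to $Y$. So the equations of $C$ lift uniquely to $f=(f_1,f_2)$, and likewise to $f_S$. Every component of $\widehat Y$ or $\widehat S$ meets $\PP(V_C)$, and the intersection is the smooth curve $C$. Hence $\widehat Y$ and $\widehat S$ are integral, and birational to $Y$ and $S$.
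\qed

Fix $(V_S,f_S)$, and let $z$ be the number of trivial summands of $V_S$.

\begin{Lem}\label{converse}
For any sequence $(\ref{seq})$ and any $f$ restricting to $f_S$, the ring $R(V,f)$ is an extension of $S$, and it varies flatly with $(V,f)$. It is non-trivial if $(\ref{seq})$ does not split. If $(\ref{seq})$ splits, the equations $f$ giving the trivial extension form a set of dimension at most $z$.
\end{Lem}

\proof
Every component of $\widehat Y$ meets $w=0$, so $\widehat Y$ is an integral Cohen--Macaulay $3$-fold. The restriction $R(V,f)\to A$ is surjective. For $a=3,4$ this holds since $A$ is generated in degree one, and for $a=2$ since sections of $nH$ and $(n-2)H+(g-3)F$ lift from $\PP(V_S)$ to $\PP(V)$. So we have an extension. Its Hilbert function is constant, which gives flatness.

Suppose that $Y$ is the cone over $S$. A divisor missing the vertex has degree at least $2g-2>a$. So the vertex lies on the images of all fibers of $\widehat Y\to\PP^1$. It defines a splitting of (\ref{seq}), with respect to which $f=f_S$. The splittings form an affine space of dimension $z$.
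\qed

Put $n(V)=h^0(\PP(V),\EE(-H))$.

\begin{Lem}\label{vertex}
If $(\ref{seq})$ does not split and $z\geq1$, then $n(V)>z$.
\end{Lem}

\proof
The bundle $V$ has exactly $z$ trivial summands, and the vertex of $W$ lies in $w=0$.

Let $a=2$. Then $V_S=(g-1,0)$. If $g\geq6$, then $x_1^2$ divides $f_S$ and $S$ is covered by rational curves. So $g\leq5$, and Riemann--Roch for the cubic forms in $x_1,x_2$ gives $n(V)\geq22-2g>1$.

Let $a=3$. A point $p$ of the vertex lies on $S$, so $Y$ has embedding dimension at most $4$ at $p$. Say that only the last coordinate $x_4$ is non-zero at $p$. The ideal of $Y$ is generated by the quadrics of $W$, which are singular at $p$, and by the multiples of $f$. Hence $f$ has a term $x_4^2\varphi$ with $0\neq\varphi\in H^0(H-(g-4)F)$. Multiplying $\varphi$ by $H^0(H)$, we get $n(V)\geq g+2>z$.

Let $a=4$. If $b_2=0$, then $n(V)\geq g+2$. Otherwise $\widehat S$ contains the inverse image of the vertex, so the vertex is a point $p\in S$ and $z=1$. Besides the quadrics of $W$, the ideal of $Y$ has $(b_1+1)+(b_2+1)=g-3$ generators, which are multiples of $f_1$ and $f_2$. They must have independent linear terms at $p$. So each $f_i$ has a term $x_5\varphi_i$ with $0\neq\varphi_i\in H^0(H-b_iF)$, and $n(V)\geq2$.
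\qed

It remains to recall the case with base points.

\begin{Thm}[Jahnke--Radloff \cite{jr1}]\label{jr}
Let $Y$ be a canonical Fano $3$-fold of genus $g\geq3$ such that $|-K_Y|$ has base points. Then one of the following holds.
\begin{enumerate}
\item[$(a)$] $g=3$, $Y$ is the blow-up of a sextic in $\PP(1,1,1,2,3)$ along a curve cut out by two linear forms, and the anti-canonical image is $F_1$.
\item[$(b)$] $g=4$ and $Y=\PP^1\times Z$, where $Z$ is a Du Val del Pezzo surface of degree one.
\item[$(c)$] The anti-canonical image is a cone. The $3$-fold $Y$ is the anti-canonical model of the blow-up of a canonical double cover of $\PP(\OO(g)\oplus\OO(g-4)\oplus\OO)$, branched along a member of $|4H-(4g-12)F|$. The center is a smooth curve in the smooth locus, lying over the minimal section of a surface $F_4\in|H|$.
\end{enumerate}
\end{Thm}

For fixed $g$, the data in each case vary in an open subset of an irreducible variety. So the $3$-folds in each case are connected to each other.

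\begin{Def}
{\rm
A canonical Fano $3$-fold is {\em exceptional} if it is as in $(a)$ or $(b)$, or if it is given by $(V,f)$ as in Proposition \ref{present} with $V$ ample and $n(V)=0$.
}
\end{Def}

An exceptional $3$-fold has a morphism onto $\PP^1$ whose fibers have degree at most $4$.

\begin{Thm}\label{common}
Two non-exceptional canonical Fano $3$-folds with a common elephant $(S,H)$ are connected.
\end{Thm}

\proof
If $A$ is a complete intersection, all extensions are obtained by adding multiples of $w$ to its equations, so they form an irreducible family. This covers $g=2$ and, when $|H|$ is free, the cases $g=3$ and $(g,c)=(4,1),(5,2)$. If $|H|$ has base points and $g\geq3$, both $3$-folds are as in $(c)$. If $C$ is a plane quintic, both are quintics in $\PP(1,1,1,2,2)$ by \cite{pcs}. In view of Proposition \ref{general}, we may assume that $S$ is of type $a$.

The non-trivial extensions for which (\ref{seq}) splits form an irreducible family, if there are any. We claim that a non-exceptional $(V,f)$ is connected to this family. Suppose that (\ref{seq}) has class $v\neq0$. Then $n(V)>z$, by Lemma \ref{vertex} if $z\geq1$ and because $V$ is ample if $z=0$. Let $V_\tau$ be the extension with class $\tau v$. The family $\PP(V_\tau)$ is trivialized over $\tau\neq0$ by rescaling $w$, and $f$ extends to a family $f_\tau$ with $f_0=f_S$. The spaces $H^0(\PP(V_\tau),\EE(-H))$ for $\tau\neq0$ extend to a vector bundle of rank $n(V)$ on the $\tau$-line, whose fiber at $0$ injects into $H^0(\PP(V_0),\EE(-H))$. Over the total space of this bundle we have the extensions $(V_\tau,f_\tau+w\varphi)$. By Lemma \ref{converse}, some member with $\tau=0$ is non-trivial. Since non-triviality is an open condition, the claim follows.

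Finally, the sextics in $\PP(1,1,1,2,3)$ are connected to each other. If $S$ lies both on such a sextic and on some $(V,f)$, then the image of $S$ is a scroll and a hyperplane section of the Veronese cone. So $V_S=(4,0)$. The split extensions are then intersections of $y_0y_2=y_1^2$ with a sextic in $\PP(1,1,1,2,2,3)$, where $w$ has weight $2$. The equation $y_0y_2-y_1^2=\tau w$ deforms them to sextics in $\PP(1,1,1,2,3)$.
\qed

\section{Classification}\label{class}

\hspace{5mm} By Iskovskikh's classification, a smooth Fano $3$-fold of Picard number one exists exactly for the pairs
$$(d,r)=(2,1),(4,1),\ldots,(18,1),(22,1),\ \ (8,2),(16,2),\ldots,(40,2),\ \ (54,3),\ \ (64,4),$$
and each pair gives one family. We call these pairs {\em admissible}. We also call $(18,3)$ admissible; it is the pair of the general sextic in $\PP(1,1,1,3,3)$.

\begin{Lem}\label{list}
An exceptional $3$-fold with admissible $(d,r)$ is one of the following.
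\begin{enumerate}
\item[{\rm (I)}] A $3$-fold as in $(a)$ or $(b)$ of Theorem {\rm\ref{jr}}.
\item[{\rm (II)}] $V=(2,2,2)$ or $(2,2,2,2)$, so that $g=7$ or $10$. Here $Y=\PP^1\times Z$ for a del Pezzo surface $Z$ of degree $2$ or $3$.
\item[{\rm (III)}] $V=(3,3,1)$, $(2,2,2,1)$ or $(2,2,2,2,1)$, so that $g=8$, $9$ or $12$. In the last case $(b_1,b_2)=(4,3)$.
\end{enumerate}
\end{Lem}

\proof
The index divides $a$. The condition $n(V)=0$ means $3d_1<2g-6$, $2d_1<g-4$ or $d_1<b_2$ for $a=2$, $3$ or $4$. For $a=2,3$ we read the lists in \cite[Theorems 1.5 and 1.6]{pcs}. Besides the stated cases, they give only $H_{29}$ and $H_{38}$, with $a=2$ and $d=20,26$, and $T_{24}$, $T_{34}$, $T_{44}$ and $T_{58}$, with $a=3$ and $d=20,24,28,36$. None of these is admissible.

Let $a=4$. If $r=1$, then $g=10$ or $12$, and $(g-3)/5\leq d_1<b_2\leq(g-5)/2$ leaves only the stated case.

Suppose $H=2h$ on $\widetilde S$, and let $\pi:\widetilde S\to\PP^1$ be the elliptic fibration. Then $U=\pi_*\OO(h)$ has rank $2$ and degree $(g-1)/4$, and $S^2U\subset\pi_*\OO(H)=V_S$. The discriminant is a relative quadric of degree $2\deg U$ containing $S$. Hence $b_1\geq(g-1)/2$, that is, $b_1\geq b_2+4$.

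On the other hand, the general fiber of $Y$ is a normal quartic surface in $\PP^4$ which is not a cone. Since $f_1$ has rank at least $3$, we have $b_1\leq2d_2$ and $b_1\leq d_1+d_3$. Since the fiber contains no plane and $x_5$ occurs, we have $b_2\leq2d_3$ and $b_2\leq d_1+d_5$. Now $b_1+b_2=\sum d_i-2$, so $d_3+d_4\leq d_2+2$. If $b_2\leq2d_4$, adding $b_1\leq d_1+d_3$ gives $d_2\leq d_4+1$, whence $d_3\leq3$. If $b_2>2d_4$, the fiber contains the line $x_1=x_2=x_3=0$ and is generically smooth along it, so $b_1\leq d_1+d_4$. Adding $b_2\leq2d_3$ gives $d_2\leq d_3+1$, whence $d_4\leq3$. In both cases $b_1\leq d_1+3\leq b_2+2$, a contradiction.
\qed

For fixed $V$ and $b_i$, these $3$-folds form an irreducible family. We examine the three cases in turn, and find a non-exceptional limit of each family except $(b)$.

\bigskip
$({\rm I})$ $3$-folds with base points.
\bigskip

Let $S$ be a general Weierstrass model $y^2=x^3+\alpha x+\beta$ with $H=\sigma+3F$, where $\sigma$ is the zero section. Take $V_\tau$ as in the proof of Theorem \ref{common}, with $V_S=\OO(3)$ and $V_1=(2,1)$, and put $L=H-F$ on $\PP(V_\tau)$. On $\PP(V_1)=F_1$, the class $L$ is that of a line and $w=0$ is a conic. So $\alpha$ and $\beta$ extend to sections of $4L$ and $6L$, and $H^0(6L-H)\neq0$. As in that proof, we get sections $\alpha_\tau$ and $\beta_\tau$ with $\alpha_0=\alpha$ and $\beta_0=\beta+w\varphi$, where $\varphi\neq0$. Let $\mathcal W_\tau\to\PP(V_\tau)$ be the Weierstrass fibration, with zero section $\Sigma$. The spaces
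$$H^0(\mathcal W_\tau,n(H+\Sigma))=\bigoplus_{0\leq j\leq n,\ j\neq1}H^0(\PP(V_\tau),(n-j)H+jF)$$
form a flat family of extensions of $S$. For $\tau\neq0$ the anti-canonical image is $F_1$. For $\tau=0$ it is a cone, and the extension is non-trivial because the $j$-invariant varies along the rulings. Thus $(a)$ is connected to $(c)$.

Next, we show that $(b)$ is connected to nothing else. By Remark \ref{deform}, it suffices to show that a canonical limit $Y_0$ of such products is again a product. A family of elephants is a family of minimal Weierstrass models $(\alpha,\beta)$ over $O$. On the generic fiber, $\alpha=\alpha'(\phi_0,\phi_1)$ and $\beta=\beta'(\phi_0,\phi_1)$, where the $\phi_i$ are binary quadratic forms and $(\alpha',\beta')$ defines $Z$. Choose the basis $\phi_0,\phi_1$ over $O$, so that it stays linearly independent on the special fiber. It is then algebraically independent there, so $\alpha'$ and $\beta'$ are defined over $O$. Minimality of $(\alpha,\beta)$ on the special fiber shows that the $\phi_i$ remain coprime and that $(\alpha',\beta')$ remains minimal. So the family of elephants lies in a family of products. By the uniqueness in Proposition \ref{limit}, $Y_0$ is a product.

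\bigskip
$({\rm II})$ Products.
\bigskip

We include the degree $a=4$ for later use. Take variables $x_0,\ldots,x_a,u$ of weight one, and put $q=x_1^2-x_0x_2$. Consider the surface defined by $q=\tau^2u^2$ together with
$$y^2=u^4+\alpha_4(x),\qquad u^2x_3+\alpha_3(x)=0\qquad\mbox{or}\qquad u^2+\alpha_2(x)=\beta_2(x)=0$$
for $a=2$, $3$ or $4$, where the forms are general. For $\tau=0$ it has exactly $a$ nodes, lying on $x_0=x_1=x_2=0$. Let $S_\tau$ be the graph of its pencil
$$sx_0=t(x_1-\tau u),\qquad s(x_1+\tau u)=tx_2.$$
Near $\tau=0$ this is a family of smooth K3 surfaces, polarized by $H=\OO(1)+2F$. For $\tau\neq0$, eliminating $u^2$ gives a del Pezzo surface $Z_\tau$ of degree $a$, and $S_\tau$ is the elephant
\begin{equation}\label{eleph}
s^2x_0-2stx_1+t^2x_2=0
\end{equation}
of $\PP^1\times Z_\tau$. Let $Y_0$ be the limit given by Proposition \ref{limit}.

Suppose $Y_0=\PP^1\times Z_0$. Then the whole family is a product by Remark \ref{deform}. Anti-canonical sections of $Z_0$ restrict injectively to $S_0$, so they are spanned by $x_0,\ldots,x_a$, and $S_0$ is defined by (\ref{eleph}). But $q$ vanishes on $S_0$, hence on $Z_0$, and so $S_0$ is not reduced. Thus $Y_0$ is not a product. For $a=2,3$, it is non-exceptional by Lemma \ref{list}.

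\bigskip
$({\rm III})$ $V=\OO(m)^a\oplus\OO(1)$, where $(a,m)=(2,3)$, $(3,2)$ or $(4,2)$.
\bigskip

Put $\mu=3$, $2$ or $(2,1)$, respectively. For degree reasons, $f$ vanishes to order $\mu$ along the line $x_1=\cdots=x_a=0$. So $Y$ is singular along this line, and no elephant contains it. After a change of coordinates, an elephant is therefore given by $sx_{a+1}=t^mx_1$. Putting $x_1=su$ and $x_{a+1}=t^mu$, we get $V_S=\OO(m+1)\oplus\OO(m)^{a-1}$ with coordinates $u,x_2,\ldots,x_a$. Comparing monomials, we see that $f_S$ runs through exactly the sections vanishing to order $\mu$ at the point $s=x_2=\cdots=x_a=0$.

The automorphisms of $\PP(V_S)$ act transitively on $\{u\neq0\}$. So a K3 surface whose equation vanishes to order $\mu$ at some point of $\{u\neq0\}$ is an elephant in this family. Conversely, every elephant in this family has a singular point in $\{u\neq0\}$. This condition is intrinsic, since the pencil of degree $a$ is unique by the Hodge index theorem.

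We let the singular point be $p_\tau=\{s=tu-\tau x_2=x_3=\cdots=x_a=0\}$, and put $v=tu-\tau x_2$.

For $a=2$, take $f_S=v(s^2x_2^3+t^2v^2x_2)+\gamma(su,v)$, where $\gamma$ is a general quartic form with coefficients quadratic in $s,t$. Then $S_0$ has a $D_4$ point at $p_0$ and a node at $t=u=0$, and it is smooth elsewhere.

For $a=3$, the class $3H-5F$ is very ample, so the sections singular at $p_\tau$ form a vector bundle on the $\tau$-line. For $\tau=0$ they include all sections divisible by $u^2$, $ux_3$ or $x_3^2$, as well as $sx_2^2x_3$. Hence the general one has a node at $p_0$ and no other singularity.

For $a=4$, let $f_1$ be a general quadratic form in $su,v,x_3,x_4$, and let $f_2$ be a general section of the very ample class $2H-3F$ vanishing at $p_\tau$. For $\tau=0$, the singular locus of $f_1=0$ is the curve $u=x_3=x_4=0$, which $f_2=0$ meets transversally at $p_0$ only. Again $S_0$ has a node at $p_0$ and no other singularity.

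In each case $S_0$ is a polarized K3 surface with no singular point in $\{u\neq0\}$. So the limit given by Proposition \ref{limit} is non-exceptional by Lemma \ref{list}.

\bigskip

We can now answer the question.

\begin{Thm}\label{main}
The products $\PP^1\times Z$, where $Z$ is a Du Val del Pezzo surface of degree one, are connected only to each other. For each admissible pair $(d,r)$, all other canonical Fano $3$-folds of degree $d$ and index $r$ are connected.

In particular, a weak Fano $3$-fold is connected to a Fano $3$-fold $X$ of Picard number one if and only if it has the degree and the index of $X$ and its anti-canonical model is not such a product.
\end{Thm}

\proof
The first assertion was shown in (I). Let $X$ be a Fano $3$-fold of Picard number one, or a general sextic in $\PP(1,1,1,3,3)$, with the pair $(d,r)$. Let $Y$ be a canonical Fano $3$-fold with the same pair, not as in $(b)$. By (I), (II) and (III), we may assume that $Y$ is non-exceptional. An elephant $S$ of $Y$ is also an elephant of a limit $Y'$ of deformations of $X$. This is Corollary \ref{beau}, or, for $(18,3)$, Proposition \ref{limit} applied to a family of sextic double planes. By Remark \ref{deform}, $Y'$ has no morphism onto $\PP^1$, so it is non-exceptional. By Theorem \ref{common}, $Y$ is connected to $Y'$.
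\qed

Since $r^2$ divides $d/2$, we obtain the following.

\begin{Cor}
The weak Fano $3$-folds with $d\leq18$ or $d=22$ form exactly $14$ classes. These are represented by the ten Fano $3$-folds of Picard number one and index one, the double Veronese cone, the quartic double solid, the crepant resolution of the general sextic in $\PP(1,1,1,3,3)$, and the product of $\PP^1$ and a del Pezzo surface of degree one.
\end{Cor}

\section{Smooth Fano 3-folds}\label{smooth}

\hspace{5mm} In the other degrees, Theorem \ref{common} lets us connect Fano $3$-folds by gluing their lattices. We write $\rho$-$n$ for the family no.$\,n$ of Picard number $\rho$ in Mori--Mukai \cite{mm}; the family 4-13 is that of the erratum. In degrees $d\geq20$, only 3-5 and 7-1 have a morphism onto $\PP^1$ with fibers of degree at most $4$ (see the contractions listed in \cite{mm} and \cite{matsuki}). Limits of the other families are non-exceptional by Remark \ref{deform}.

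Let $X$ and $X'$ have degree $d$, and choose bases $H,D_i$ of $\Lambda_X$ and $H,D'_j$ of $\Lambda_{X'}$. Integers $D'_j\cdot D_i$ define an even lattice with basis $H,D_i,D'_j$. We call it a {\em gluing} if it is hyperbolic, that is, if
\begin{equation}\label{form}
(H\cdot D)(H\cdot D')-d\,(D\cdot D')
\end{equation}
is positive definite on the span of the $D_i$ and $D'_j$. An even hyperbolic lattice of rank at most $10$ is the Picard lattice of a K3 surface \cite{nikulin}, and we may assume that $H$ is nef. So by Corollary \ref{beau} and Theorem \ref{common}, two families with $d\geq20$, other than 3-5 and 7-1, are connected if they have a gluing of rank at most $10$.

Table 1 lists gluings. The letters describe the classes $D_i$, and products not mentioned are zero.
\begin{enumerate}
\item[$\langle b\rangle$] One class, of square $b$.
\item[{\sf A}] The pull-backs $F,h$ of the generators of $\Pic(\PP^1\times\PP^2)$, then exceptional divisors $E_i$ over fibers of the projection to $\PP^2$. Here $F\cdot h=3$, $h^2=2$, $F\cdot E_i=1$ and $E_i^2=-2$.
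\item[{\sf B}] The pull-backs $h_1,h_2$ from the flag variety, with $h_i^2=2$ and $h_1\cdot h_2=4$.
\item[{\sf C}] Fibers $F_i$ of morphisms onto $\PP^1$, with $F_i\cdot F_j=2$ for $i\neq j$.
\item[{\sf D}] The pull-backs of the generators from the base of the conic bundle ($h^2=2$ for 3-9, and $F_1\cdot F_2=2$ for 4-2), then a negative section, which has square $-2$ and product $1$ with each of them.
\item[{\sf P}] The pull-backs $h,e$ from the blow-up of $\PP^3$ at a point, with $h^2=4$ and $e^2=-2$.
\item[{\sf Q}] The hyperplane class $h$ of the quadric, then exceptional divisors $G_i$ over exceptional lines. Here $h^2=6$ and $G_i^2=-2$.
\item[{\sf L}] The hyperplane class $h$ of $\PP^3$, the exceptional divisor $E$ over a line, then exceptional divisors $G_i$ over exceptional lines of a second line. Here $h^2=4$, $h\cdot E=1$ and $E^2=G_i^2=-2$.
\end{enumerate}
Round brackets give the degrees $H\cdot D_i$. Square brackets give the products $D'_j\cdot D_i$, with different $j$ separated by a semicolon.

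\begin{center}
Table 1: Gluings of Picard lattices
\end{center}

{\small
\begin{longtable}{|c|l|p{9.2cm}|}
\hline
$d$ & $X'$ & $X$ \\ \hline
\endhead
20 & 2-13 $\langle2\rangle$(8) & 2-12 $\langle4\rangle$(10)[4],\quad 2-14 $\langle0\rangle$(5)[2] \\ \hline
24 & 2-17 $\langle4\rangle$(11) & 2-18 $\langle2\rangle$(8)[4],\quad 3-7 {\sf B}(9,9)[4,4],\newline 3-8 {\sf A}(5,10)[2,5],\quad 4-1 {\sf C}(6,6,6)[3,3,3] \\ \hline
26 & 2-20 $\langle2\rangle$(9) & 2-19 $\langle4\rangle$(11)[4],\quad 3-9 {\sf D}(8,1)[3,0],\newline 3-10 {\sf C}(6,6)[2,2],\quad 4-13 {\sf C}(7,7,5)[2,2,2] \\ \hline
28 & 2-21 $\langle6\rangle$(14) & 3-11 {\sf A}(7,9)[3,5],\quad 3-12 {\sf A}(6,10)[3,5],\newline 4-2 {\sf D}(6,6,2)[3,3,1],\quad 5-1 {\sf Q}(16,3,3,3)[7,1,1,1] \\ \hline
30 & 2-22 $\langle4\rangle$(12) & 2-23 $\langle6\rangle$(14)[6],\quad 2-24 $\langle2\rangle$(9)[4],\newline 3-13 {\sf B}(10,10)[4,4],\quad 4-3 {\sf C}(7,7,6)[3,3,2],\newline 6-1 {\sf A}(5,12,4,4,4)[2,4,1,1,1] \\ \hline
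32 & 2-25 $\langle4\rangle$(12) & 3-14 {\sf P}(13,4)[5,2],\quad 3-15 {\sf A}(7,10)[2,4],\newline 4-4 {\sf Q}(16,3,3)[6,1,1],\quad 4-5 {\sf A}(6,11,4)[2,4,1] \\ \hline
34 & 2-26 $\langle6\rangle$(15) & 3-16 {\sf B}(10,11)[4,5],\quad 4-6 {\sf C}(7,7,7)[3,3,3] \\ \hline
36 & 3-17 {\sf A}(8,10) & 3-18 {\sf Q}(16,3)[4,2; 4,0],\quad 4-7 {\sf A}(7,11,4)[1,3,1; 2,3,1],\newline 5-2 {\sf L}(14,6,3,3)[3,1,1,0; 4,2,1,1],\newline 5-3 {\sf A}(6,12,4,4)[1,3,1,1; 2,3,1,1] \\ \hline
38 & 2-27 $\langle4\rangle$(13) & 3-19 {\sf P}(14,4)[5,2],\quad 3-20 {\sf B}(11,11)[4,4],\newline 3-21 {\sf A}(7,11)[2,4] \\ \hline
38 & 3-19 {\sf P}(14,4) & 4-8 {\sf C}(8,7,7)[3,3,2; 1,1,0] \\ \hline
40 & 2-29 $\langle6\rangle$(16) & 2-28 $\langle4\rangle$(13)[5],\quad 3-22 {\sf A}(9,10)[4,4] \\ \hline
40 & 3-22 {\sf A}(9,10) & 4-9 {\sf L}(14,6,3)[4,2,2; 3,1,0] \\ \hline
42 & 3-23 {\sf Q}(17,3) & 3-24 {\sf A}(8,11)[4,4; 2,0],\quad 4-10 {\sf A}(7,12,4)[3,5,2; 1,1,1] \\ \hline
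\end{longtable}
}

In each entry, (\ref{form}) is an explicit positive definite matrix. For example, for 2-17 and 3-7 it is
$$\begin{pmatrix}25&3&3\\3&33&-15\\3&-15&33\end{pmatrix}.$$

\begin{Lem}\label{two}
The family 3-5 is connected to 2-13, and the family 7-1 is connected to 4-1.
\end{Lem}

\proof
The lattice of 3-5 is {\sf A}$(4,10)$. Adjoin a class $R$ with $R^2=-2$, $H\cdot R=0$, $F\cdot R=1$ and $h\cdot R=-1$. The resulting lattice is hyperbolic. Let $S$ be a corresponding polarized K3 surface, and let $Y_0\supset S$ be the limit of 3-5. If $Y_0$ were exceptional, its fibration would deform to $|F|$, and $F$ would be Cartier on $S$. This is impossible, since $R$ is contracted and $F\cdot R=1$. The class $2F+R$ has square $2$ and degree $8$, so $S$ also lies on a limit of 2-13. Now Theorem \ref{common} applies.

For 7-1, take $S_0\subset Y_0$ from (II) in Section \ref{class} with $a=4$. Let $R_1,\ldots,R_4$ be the curves over the nodes. Then $H=\sum(F+R_i)$, and the classes $F+R_i$ span the lattice of 4-1. It is primitive, because a proper even overlattice would contain half of $H$ or of some $F+R_i$. So it suffices to show that $Y_0$ is non-exceptional.

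Suppose that it is exceptional. Then its fibration extends $|F|$, and $b_1=b_2=4$, $d_1\leq3$ and $\sum d_i=10$. Since $Y_0$ is not a product, $V=(3,2,2,2,1)$ or $(3,3,2,1,1)$. In the first case, $Y_0$ is singular along $x_1=\cdots=x_4=0$. In the second, it contains the surface $x_1=x_2=x_3=0$, and it is singular where the determinant of $\partial(f_1,f_2)/\partial(x_1,x_2)$ vanishes on this surface. So $Y_0$ is singular along a curve, which contradicts the smoothness of $S_0$.
\qed

\begin{Thm}\label{fano}
Two smooth Fano $3$-folds of the same index and the same degree $d\neq44,46,54$ are connected, unless exactly one of them is the product of $\PP^1$ and a del Pezzo surface of degree one.
\end{Thm}

\proof
Theorem \ref{main}, Table 1 and Lemma \ref{two} cover all families with $d\leq42$. In the higher degrees under consideration, only two pairs of families share their degree and index. The families 2-32 and 3-27 both degenerate to the cone over the sextic del Pezzo surface. The families 3-29 and 3-30 have $d=50$ and lattices {\sf P}$(16,5)$ and {\sf P}$(15,3)$. In both, the class $2h-e$ has square $14$ and degree $27$. Identify these two classes, and put $h\cdot h'=5$. We get a hyperbolic lattice of rank $4$ containing both lattices primitively, and we conclude as for a gluing.
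\qed

\begin{Rem}
{\rm
In degree $54$, the $3$-fold $\PP^1\times\PP^2$ and the blow-up of $\PP^3$ along a line have no common canonical degeneration. Indeed, its elephant would carry classes $D$ and $D'$ of squares $8$ and $4$ and of degrees $21$ and $15$. The Hodge index theorem forces $D\cdot D'=6$ and $3(D+D')=2H$, while $H$ is primitive. We do not know whether these two $3$-folds are connected by a longer chain.
}
\end{Rem}

\end{document}
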